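\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\g{\mathfrak g}
\def\m{\mathfrak m}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Sch{\mathcal S}
\def\db{\bar\partial}
\def\e{{\boldsymbol e}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Kulish--Sklyanin type models with Lax operators of any degree:\\ global solutions and generalized Fourier transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the integrable equations generated by a Riemann--Hilbert problem on the $2k$ rays $\lambda^k\in\R$, for any $k\ge1$ and any simple Lie algebra. They include the Kulish--Sklyanin (KS) model and Gerdjikov's KS model with a quadratic Lax operator. Under the Hermitian reduction, every such equation whose dispersion law is a polynomial in $\lambda^k$ is shown to be globally well posed in $H^\infty$ and in the Schwartz space. The data may be of any size and may have any eigenvalues and spectral singularities. For $k\ge2$ and dispersion laws $f(\lambda)J$ with $\deg f>k$ the result is sharp: other $f$ lead to instantaneous nonexistence, and Hermitian reductions twisted by signs lead to blow-up. We also prove the completeness of the `squared solutions' for every $k$ and every Schwartz potential.
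\end{abstract}

\section{Introduction}

The Kulish--Sklyanin (KS) model \cite{KS} is the multicomponent nonlinear Schr\"odinger (NLS) equation attached to the BD.I symmetric spaces \cite{FK}. Gerdjikov \cite{G} derived it from a Riemann--Hilbert problem (RHP)
\begin{equation}\label{rhp}
\xi^+=\xi^-e^{-i\theta}G(\lambda)e^{i\theta},\qquad \lambda^k\in\R,\qquad \theta=\lambda^kJx+F(\lambda)t,
\end{equation}
with $F=\lambda^{2k}J$ and $k=1$. For $k=2$ he obtained a KS model with derivative nonlinearity, related to the equations of \cite{GI,Fo}. The same construction gives nonlinear evolution equations (NLEE) for every $k$ \cite{G12,GS}; see also \cite{FNR}.

This construction starts from a solution of the RHP. It does not tell us which initial data are reached, or how long the solution lives. The inverse problem in \cite[Lemma 5.1]{G} is treated in the absence of discrete spectrum. The expansions over `squared solutions' and the linearization of the NLEE \cite[Theorems 6.1, 6.2]{G} assume in addition that $k=1$ and that the symmetric space is $SO(2r+1)/(SO(2r-1)\times SO(2))$.

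Much more is known for $k=1$. Generic potentials were treated in \cite{BC}, and arbitrary spectral singularities in \cite{Z89,BM,LLF}. Global flows of the scalar NLS hierarchies without decay were constructed in \cite{KWXZ}. For polynomial dependence on $\lambda$, Lee \cite{Lee} developed inverse scattering for generic potentials, and Zhou \cite{Z95} studied the scattering transform for rational dependence. The large-data Cauchy problem for the scalar derivative NLS equation ($k=2$, algebra $sl(2)$, with a $\mathbb Z_2$-reduction) was settled in \cite{JLPS,BP,HKNV}. Completeness of squared solutions is known for $k=1$ \cite{Kaup,G86}, and for polynomial bundles related to $sl(2)$ \cite{GI,GGI} and to a special A.III reduction \cite{GGMV}, under assumptions on the discrete spectrum.

For general $k$ the Hermitian reduction makes the scattering matrix unitary on only two of the $2k$ rays, and eigenvalues may accumulate on the rays. Our results need no information on the spectrum. They hold for every simple Lie algebra and every real $J\ne0$, regular or not:
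\begin{enumerate}
\item[i)] for every $k$, the NLEE with $F$ polynomial in $\lambda^k$ and with the Hermitian reduction are globally well posed for smooth data of any size (Theorem \ref{main});
\item[ii)] for $k\ge2$, neither of these two hypotheses can be dropped (Theorem \ref{sharp});
\item[iii)] for such $F$, every sufficiently smooth decaying solution comes from spectral data which evolve linearly (Theorem \ref{lin});
\item[iv)] the squared solutions are complete for every Schwartz potential (Theorem \ref{compl}).
\end{enumerate}
To our knowledge i) is new for the quadratic KS model, for the unreduced quadratic bundles, and for $k\ge3$. We do not seek optimal regularity; for the scalar cubic and derivative NLS equations much rougher data are admissible.

Several ideas are borrowed. The use of Weyl-type data on a domain whose boundary approaches the spectrum at high energy is due to Kotani \cite{Ko}; see \cite{KWXZ,Zh} for Dirac operators. Hiding the low-energy spectrum inside a circle comes from \cite{Z89,BM}. We also use $\db$-dressing \cite{ZM,BC2}, non-analytic extensions \cite{MM}, and a $\db$ version of Zhou's vanishing lemma \cite{Zv}. Our main step is to construct, for any $k$, a $\db$-density attached to each point $x$ which is as regular and as decaying in $x$ as the potential, up to a finite loss of derivatives. The solution at $(x,t)$ is then an analytic function of the density at $x$.

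Section 2 fixes the algebraic setting. Section 3 gives the KS examples and states the results on the Cauchy problem. The direct and inverse problems are solved in Section 4 and applied to the NLEE in Section 5. Section 6 proves sharpness, and Section 7 treats the generalized Fourier transform.

\section{Preliminaries}

\subsection{Polynomial Lax operators}

Let $\g\subset sl(d,\C)$ be a simple Lie algebra, closed under Hermitian conjugation, with a diagonal Cartan subalgebra $\mathfrak h$. Let $\mathcal G$ be the corresponding connected matrix group. We put $\langle X,Y\rangle=\tr XY$ and choose root vectors with $E_{-\alpha}=E_\alpha^\dagger$ and $\langle E_\alpha,E_{-\alpha}\rangle=1$. Fix a real $J\in\mathfrak h$, $J\neq0$. The sign of the eigenvalues of $\ad J$ gives
\[
\g=\mathfrak n_-\oplus\g_0\oplus\mathfrak n_+,\qquad \m=\mathfrak n_+\oplus\mathfrak n_-,
\]
with projectors $\pi_\pm$ and $\pi_\m$. Throughout, $z=\lambda^k$ and $f^\#(\lambda)=f(\bar\lambda)^\dagger$. For a series in decreasing powers of $\lambda$, $(\cdot)_+$ is its polynomial part and $(\cdot)_-$ is the rest.

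A potential is a function $Q=(Q_1,\dots,Q_k):\R\to\m^k$. As in \cite{G12,G}, its Lax operator is
\begin{equation}\label{L}
L=i\partial_x+U_Q,\qquad U_Q=-\big(z\,e^{q^{(0)}}Je^{-q^{(0)}}\big)_+,\qquad q^{(0)}=\sum_{j=1}^k\lambda^{-j}Q_j .
\end{equation}
The next lemma is the usual formal diagonalization \cite{DS}.

\begin{lemma}\label{formal}
{\rm(a)} $Q$ is a polynomial function of the coefficients of $U_Q$. For any formal series $\xi=\exp\sum_{j\ge1}\lambda^{-j}X_j$, $X_j\in\g$, one has $-(z\xi J\xi^{-1})_+=U_Q$ for a unique $Q$.

{\rm(b)} There is a unique series $q=\sum_{j\ge1}\lambda^{-j}q_j$, $q_j\in\m$, for which $e^{-q}Le^q$ has no $\m$-component. It satisfies $q_j=Q_j$ for $j\le k$, and
\[
e^{-q}Le^q=i\partial_x-zJ+\sum_{j\ge1}\lambda^{-j}h_j,\qquad h_j\in\g_0 .
\]
Here $q_{k+j}$ and $h_j$ are differential polynomials in $Q$ of order at most $j$, without constant terms. The $h_j$ have no linear terms.
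\end{lemma}

\begin{proof}
(a) The coefficient of $\lambda^{k-j}$ in $U_Q$ is $[J,Q_j]$ plus a polynomial in $Q_1,\dots,Q_{j-1}$, and $\ad J$ is invertible on $\m$. Order by order, $\xi$ factors as $e^{q'}e^{h'}$ with $q'$ in $\m$ and $h'$ in $\g_0$. Then $Q$ consists of the first $k$ coefficients of $q'$.

(b) The coefficient of $\lambda^{k-j}$ in $e^{-q}Le^q$ is $-[J,q_j]$ plus a polynomial in $Q$, in $q_1,\dots,q_{j-1}$, and in $\partial_xq_l$ with $l\le j-k$. Its $\m$-component determines $q_j$. Since $U_Q=-ze^{q^{(0)}}Je^{-q^{(0)}}+O(\lambda^{-1})$, the choice $q_j=Q_j$ annihilates these coefficients for $1\le j\le k$. Finally, the linearization of $e^{-q}Le^q$ at $Q=0$ lies in $\m$.
\end{proof}

\subsection{The hierarchy}

A \emph{dispersion law} is a polynomial $F(\lambda)$ whose coefficients are real and lie in the centre of $\g_0$. They are therefore diagonal. Put
\[
M=i\partial_t+V,\qquad V=-P_+,\qquad P=e^qFe^{-q}.
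\]
The NLEE is $[L,M]=0$, that is,
\begin{equation}\label{nlee}
iU_t=iV_x+[U,V],\qquad U=U_Q.
\end{equation}
Since $[L,P]=0$, it can be written as $U_t=[iP_-,U]_+$. By Lemma \ref{formal}(a), the tangent vectors to the set of all $U_Q$ are exactly
\begin{equation}\label{tangent}
v=[Y,U]_+,\qquad Y=\sum_{j=1}^k\lambda^{-j}Y_j,\quad Y_j\in\g .
\end{equation}
Thus \eqref{nlee} is an evolution system: $Q_t$ equals a differential polynomial in $Q$.

\subsection{Reductions and function spaces}

Let $\sigma$ be an automorphism of $\g$ which is the identity on $\mathfrak h$ and satisfies $\sigma E_\alpha=\pm E_\alpha$. The reduction
\begin{equation}\label{red}
Q_j^\dagger=-\sigma(Q_j),\qquad\text{equivalently}\qquad U^\#=\sigma(U),
\end{equation}
is compatible with \eqref{nlee}. For $\sigma={\rm id}$ we call it the \emph{Hermitian reduction}.

Suppose that $F$ is a polynomial in $z$, that $\omega^k=1$, and that $\mathcal C$ is an automorphism of $\g$ fixing $J$ and $F$. Then $Q_j\mapsto\omega^j\mathcal C(Q_j)$ is a symmetry of \eqref{nlee}. It defines the Mikhailov reduction \cite{Mi}
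\begin{equation}\label{mikh}
Q_j=\omega^j\mathcal C(Q_j).
\end{equation}

For an integer $m\ge1$ and $a\ge0$, let $H^{m,a}$ be the space of $f$ with $\langle x\rangle^a\partial_x^jf\in L^2(\R)$ for $j\le m$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. It is a Banach algebra. We write $H^m=H^{m,0}$ and $H^\infty=\bigcap_mH^m$. The Schwartz space is $\Sch=\bigcap_{m,a}H^{m,a}$.

\section{KS type models and their Cauchy problem}

\subsection{The cases $k=1$ and $k=2$}

The setting of \cite{G} is $\g=so(2r+1)$, $J={\rm diag}(1_s,0,-1_s)$ and $F=\lambda^{2k}J$. For $s>1$ our phase space is larger than the one used there, since $\m$ also contains the roots with $\alpha(J)=\pm2$. Let $s=1$ and write
\[
u=[J,Q_1]=u_++u_-=\begin{pmatrix}0&\vec q^{\,T}&0\\ \vec p&0&s_0\vec q\\0&\vec p^{\,T}s_0&0\end{pmatrix},\qquad u_\pm\in\mathfrak n_\pm,
\]
where $s_0$ is antidiagonal with alternating entries $\pm1$. Put $\{X,Y,Z\}=[[X,Y],Z]$. The element $\{u_+,u_-,u_+\}$ corresponds to the vector $2(\vec q^{\,T}\vec p)\vec q-(\vec q^{\,T}s_0\vec q)s_0\vec p$. For $k=1$ and $\vec p=\vec q^{\,*}$, equation \eqref{nlee} is the KS model $iu_{+,t}+u_{+,xx}+\{u_+,u_-,u_+\}=0$.

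For $k=2$ impose \eqref{mikh} with $\omega=-1$ and $\mathcal C=\Ad e^{i\pi J}$, which means $Q_2=0$. The series $e^qJe^{-q}=J+\sum\lambda^{-j}S_j$ then has
\begin{gather*}
S_1=-u,\qquad S_2=-[u_+,u_-],\qquad S_3=-i(u_+-u_-)_x,\\
S_4=i[u_+,u_{-,x}]-i[u_{+,x},u_-]-\tfrac12\big[u_+,\{u_-,u_+,u_-\}\big].
\end{gather*}
The coefficient of $\lambda$ in \eqref{nlee} is $iu_t=-iS_{3,x}+[S_4,u]+[S_2,S_3]$. Its $\mathfrak n_+$-component is
\[
iu_{+,t}+u_{+,xx}-i\{u_+,u_{-,x},u_+\}+\tfrac12\{u_+,\{u_-,u_+,u_-\},u_+\}=0 .
\]
With $\vec p=\epsilon\vec q^{\,*}$, $\epsilon=\pm1$, and $\varrho=\vec q^{\,T}s_0\vec q$, this becomes
\begin{equation}\label{ks2}
i\vec q_t+\vec q_{xx}-2i\epsilon(\vec q^{\,T}\vec q_x^{\,*})\vec q+i\epsilon\varrho\,s_0\vec q_x^{\,*}
+\big(2|\vec q|^4-\tfrac12|\varrho|^2\big)\vec q-|\vec q|^2\varrho\,s_0\vec q^{\,*}=0 .
\end{equation}
We call \eqref{ks2} the quadratic KS model. It comes from the construction of \cite[Section 3.3]{G}, although the formula printed there differs from \eqref{ks2} in several terms.

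\subsection{The Cauchy problem for arbitrary $k$}

We return to arbitrary $\g$, $J$ and $k$. Put $p=\max(k,\deg F)$ and $m_0=10p+8$.

\begin{theorem}\label{main}
Let $F$ be a polynomial in $\lambda^k$. For each $a\ge0$ there is an integer $\ell=\ell(p,a)$ with the following property. If $m\ge m_0$ and $Q^0\in H^{m+\ell,a}$ satisfies the Hermitian reduction, then \eqref{nlee} has a solution
\[
Q\in C^1(\R;H^{m,a}),\qquad Q|_{t=0}=Q^0 .
\]
It satisfies the Hermitian reduction and depends continuously on $Q^0$, locally uniformly in $t$. It is unique in $C^1(I;H^{m_0})$ on every interval $I\ni0$. In particular, \eqref{nlee} is globally well posed in $H^\infty$ and in $\Sch$.
\end{theorem}

By uniqueness, the flow preserves every reduction \eqref{mikh}. Also, the reflection $x\mapsto-x$ changes the sign of $\epsilon$ in \eqref{ks2}. This gives:

\begin{corollary}
The quadratic KS model \eqref{ks2} is globally well posed in $H^\infty$ and in $\Sch$, for both signs of $\epsilon$ and for data of any size.
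\end{corollary}

\begin{theorem}\label{sharp}
Let $k\ge2$ and $F=f(\lambda)J$, where $f$ is a real polynomial of degree greater than $k$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] every $Q^0\in\Sch$ satisfying \eqref{red} is the initial value of a solution in $C^1(\R;\Sch)$;
\item[\rm(ii)] $f$ is a polynomial in $\lambda^k$ and $\sigma={\rm id}$.
\end{enumerate}
If $f$ is not a polynomial in $\lambda^k$, there are arbitrarily small such data with no solution in $C^1([0,t_0];\Sch)$ for any $t_0>0$. If $f$ is a polynomial in $\lambda^k$ and $\sigma\ne{\rm id}$, there is a Schwartz solution satisfying \eqref{red} whose supremum norm becomes infinite in finite time.
\end{theorem}

\section{Spectral properties of the Lax operators}

In Sections 4 and 5, $F$ is a polynomial in $z$. For $R\ge1$ put
\[
\Omega=\{|\lambda|>R,\ |\im z|>|\lambda|^{-p}\},\qquad
\Omega'=\{|\lambda|>2R,\ |\im z|>2|\lambda|^{-p}\}.
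\]
The complement $\mathcal T=\C\setminus\Omega'$ is a disc together with $2k$ cusps around the rays. Since $|\im z^j|\le j|z|^{j-1}|\im z|$,
\begin{equation}\label{bdd}
e^{\pm izJx}\ \text{and}\ e^{\pm iFt}\ \text{are bounded on $\mathcal T$, locally uniformly in $x$ and $t$.}
\end{equation}
Let $\mathcal B_\nu$ be the Banach space of continuous $A:\C\to\g$ which vanish on $\Omega'$ and have $\sup\langle\lambda\rangle^\nu|A(\lambda)|<\infty$. We write $\db=\partial/\partial\bar\lambda$.

\subsection{The direct problem}

Fix $a\ge0$ and $m\ge2$, and set
\[
N=9p+5,\qquad n=N+\lceil p(1+a)\rceil,\qquad \ell=n+1 .
\]
For $a=0$ we have $2+\ell=m_0$. Put $q^{(n)}=\sum_{j\le n+k}\lambda^{-j}q_j$ and $h^{(n)}=\sum_{j\le n}\lambda^{-j}h_j$.

\begin{lemma}\label{direct}
Let $Q$ range over an open ball centred at $0$ in $H^{m+\ell,a}$, with no reduction imposed. For every sufficiently large $R$ there is a $\mathcal G$-valued function $\eta(x,\lambda)$, smooth in $\lambda\in\C$ and holomorphic in $Q$, with the following properties. All bounds are uniform on the ball.
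\begin{enumerate}
\item[\rm(i)] $\eta-e^{q^{(n)}}=O(|\lambda|^{-N})$ in $H^{m,a}$ for $|\lambda|>2R$.
\item[\rm(ii)] $\eta^{-1}L\eta=i\partial_x-zJ+b$, where $b-h^{(n)}=O(|\lambda|^{-N})$ in $H^{m,a}$ for $|\lambda|>2R$.
\item[\rm(iii)] For $\lambda\in\Omega'$, $b$ takes values in $\g_0$, and $iX_x+[b-zJ,X]=0$ has no nonzero solution in $H^{m,a}(\R;\m)$.
\item[\rm(iv)] The density $A=\eta^{-1}\db\eta$ belongs to $H^{m,a}(\R;\mathcal B_{3p+3})$ and depends continuously on $Q$.
\item[\rm(v)] Under the Hermitian reduction, $\eta^\#=\eta^{-1}$ and $A^\#=-A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Unmarked norms are those of $H^{m,a}$. Write
\begin{equation}\label{trunc}
e^{-q^{(n)}}Le^{q^{(n)}}=i\partial_x-zJ+h^{(n)}+\rho .
\end{equation}
The function $\rho$ is holomorphic in $\lambda\neq0$ with values in $H^{m,a}$. By Lemma \ref{formal} its Laurent series contains only powers $\lambda^{-j}$ with $j>n$. Hence $\|\rho\|\le\delta:=C|\lambda|^{-n-1}$ for $|\lambda|\ge1$.

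\emph{Step 1: the linear equation.} The $h_j$ are at least quadratic in $Q$, so $h^{(n)}=O(|\lambda|^{-1})$ in $W^{m,1}$. Let $iD_x+h^{(n)}D=0$, $D(-\infty)=1$. Then $D^{\pm1}$ are bounded in $W^{m,\infty}$ and commute with $J$. On $\m$-valued functions consider
\[
\nabla=i\partial_x+\ad(h^{(n)}-zJ)=\Ad D\circ(i\partial_x-z\ad J)\circ\Ad D^{-1}.
\]
On the root space of $\alpha$, the middle factor is inverted by convolution with a one-sided kernel of modulus $e^{-|\alpha(J)\im z||x|}$. Since $\langle x+x'\rangle^a\le C\langle x\rangle^a\langle x'\rangle^a$, the inverse $K=\nabla^{-1}$ satisfies
\begin{equation}\label{K}
\|K\|\le C|\lambda|^{p(1+a)},\qquad\lambda\in\Omega .
\end{equation}
It is holomorphic in $\lambda$ and $Q$.

\emph{Step 2: exact diagonalization on $\Omega$.} Let $\psi(s)=(1-e^{-s})/s$ and $w=Ky$. Conjugating \eqref{trunc} by $e^w$ gives
\[
i\partial_x-zJ+h^{(n)}+\psi(\ad w)y+e^{-\ad w}\rho .
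\]
The $\m$-component vanishes if and only if
\begin{equation}\label{fix}
y=-\pi_\m e^{-\ad Ky}\rho-\pi_\m\big(\psi(\ad Ky)-1\big)y .
\end{equation}
On the ball $\|y\|\le2\delta$ the right side has Lipschitz constant at most $C\|K\|\delta\le C/|\lambda|$. For large $R$ it is a contraction of this ball. Its fixed point is holomorphic in $\lambda\in\Omega$ and in $Q$, and $\|w\|+\|y\|\le C|\lambda|^{-N}$.

\emph{Step 3: extension to the plane.} Take a smooth real function $\varphi$ equal to $0$ on $(-\infty,4/3]$ and to $1$ on $[5/3,\infty)$. Put
\[
\kappa_0=\varphi(|\lambda|/R),\qquad \kappa=\kappa_0\,\varphi(|\lambda|^p|\im z|),\qquad
\eta=e^{\kappa_0q^{(n)}}e^{\kappa w}.
\]
Then (i) holds. For $|\lambda|>2R$,
\[
b=h^{(n)}+\kappa\,\psi(\kappa\ad w)y+e^{-\kappa\ad w}\rho,\qquad A=(\db\kappa)\,w .
\]
This proves (ii). On $\Omega'$ we have $\kappa=1$, so $b\in\g_0$ and $A=0$. A solution $X$ as in (iii) satisfies $X=-K[b-h^{(n)},X]$. As $\|K\|\,\|b-h^{(n)}\|\le C\|K\|\delta$, it vanishes when $R$ is large.

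Each derivative of $\kappa$ in $\lambda$ or $\bar\lambda$ costs at most a factor $C|\lambda|^{p+k-1}$. By Cauchy's inequalities the same is true of $w$ on the support of $\kappa$, because discs of radius $c|\lambda|^{1-p-k}$ centred there lie in $\Omega$. So $A$ and its derivatives of order at most two in $\lambda,\bar\lambda$ have norm
\[
O(|\lambda|^{6p-N})=O(|\lambda|^{-3p-5}).
\]
By Fubini's theorem, $\langle\lambda\rangle^{3p+3}A\in H^{m,a}(\R;H^2(\C))$. The embedding $H^2(\C)\subset C_b(\C)$ gives the first claim of (iv). Cauchy's inequality in $Q$ gives the same bounds for the derivative with respect to $Q$, and hence continuity.

Under the Hermitian reduction, $(q^{(n)})^\#=-q^{(n)}$, while $h^{(n)}$ and $\rho$ are fixed by $\#$. Hence $y^\#$ also solves \eqref{fix}, with $Ky^\#=-w^\#$. Uniqueness of the fixed point gives $w^\#=-w$. The cutoffs are invariant under $\lambda\mapsto\bar\lambda$, so $\eta^\#=\eta^{-1}$. Since $\db(f^\#)=(\db f)^\#$, we get $A^\#=-A$.
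\end{proof}

\subsection{The inverse problem}

Let $\db^{-1}f(\lambda)=\pi^{-1}\int_\C f(\mu)(\lambda-\mu)^{-1}d^2\mu$. For $A\in\mathcal B_{p+3}$ consider
\begin{equation}\label{dbar}
\xi=1+\db^{-1}(\xi A),\qquad\text{that is,}\qquad \db\xi=\xi A,\quad\xi(\infty)=1 .
\end{equation}
Let $\mathcal O\subset\mathcal B_{p+3}$ be the open set of those $A$ for which $\zeta\mapsto\zeta-\db^{-1}(\zeta A)$ is invertible on bounded continuous matrix functions.

\begin{lemma}\label{inverse}
The set $\mathcal O$ contains every $A$ with $A^\#=-A$. For $A\in\mathcal O$ the solution of \eqref{dbar} takes values in $\mathcal G$, depends holomorphically on $A$, and satisfies
\begin{equation}\label{exp}
\xi=1+\sum_{j=1}^p\lambda^{-j}\xi_j+O(|\lambda|^{-p-1}).
\end{equation}
This expansion may be differentiated with respect to $A$. The relation $-(z\xi J\xi^{-1})_+=U_{\mathcal Q(A)}$ defines a holomorphic map $\mathcal Q:\mathcal O\to\m^k$ with $\mathcal Q(0)=0$. If $A^\#=-A$, then $\mathcal Q(A)$ satisfies the Hermitian reduction.
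\end{lemma}

\begin{proof}
If $|f|\le\langle\lambda\rangle^{-3}$, then $\db^{-1}f$ is uniformly H\"older continuous and is $O(\langle\lambda\rangle^{-1})$. It also lies in $W^{1,4}_{\rm loc}$, which justifies the differentiations below. Thus $\zeta\mapsto\db^{-1}(\zeta A)$ is compact, and the Fredholm alternative applies.

Let $A^\#=-A$ and $\zeta=\db^{-1}(\zeta A)$. Then
\[
\db(\zeta\zeta^\#)=\zeta(A+A^\#)\zeta^\#=0 .
\]
By Liouville's theorem $\zeta\zeta^\#=0$. On $\R$ this reads $\zeta\zeta^\dagger=0$, so $\zeta=0$ on $\R$. On any sufficiently small disc, the Neumann series gives an invertible solution $g$ of $\db g=gA$, and $\zeta g^{-1}$ is holomorphic there. The set of non-isolated zeros of $\zeta$ is therefore open and closed. Hence $\zeta\equiv0$ and $A\in\mathcal O$.

Now let $A\in\mathcal O$. Since $\tr A=0$, Liouville's theorem gives $\det\xi=1$. By Chevalley's theorem \cite[\S11.2]{Hu}, $\mathcal G$ is the stabilizer of a line $\C v_0$ in a rational representation $\Pi$ of $SL(d,\C)$. As $\g=[\g,\g]$, the algebra $\g$ annihilates $v_0$. So $\Pi(\xi)v_0$ is entire and equals $v_0$. Thus $\xi\in\mathcal G$.

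The expansion \eqref{exp} holds with $\xi_j=\pi^{-1}\int\mu^{j-1}\xi A\,d^2\mu$ and remainder $\lambda^{-p}\db^{-1}(\mu^p\xi A)$. All these terms are holomorphic in $A$, because operator inversion is holomorphic. Lemma \ref{formal}(a) now defines $\mathcal Q$. If $A^\#=-A$, then $\xi\xi^\#$ is entire and equals $1$, which gives the reduction.
\end{proof}

\section{Integration of the KS type equations}

\subsection{Linearization and uniqueness}

The next theorem is a converse to the dressing construction \eqref{rhp}. It needs no reduction.

\begin{theorem}\label{lin}
Let $Q\in C^1(I;H^{m_0})$ solve \eqref{nlee} on a compact interval $I\ni0$. Apply Lemma \ref{direct} with $m=2$, $a=0$, and a ball containing all $Q(\cdot,t)$. Let $A_0(\lambda)$ be the density at $x=t=0$, and let $\theta=zJx+Ft$. For every $(x,t)\in\R\times I$ the problem
\begin{equation}\label{dbarxt}
\db\xi=\xi\,e^{-i\theta}A_0e^{i\theta},\qquad \xi(\infty)=1,
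\end{equation}
has a unique continuous solution, and $U=-z\xi J\xi^{-1}+O(|\lambda|^{-1})$ as $\lambda\to\infty$ in $\Omega'$. In particular, $Q$ is determined by $Q(\cdot,0)$.
\end{theorem}

\begin{proof}
Let $\eta(x,t,\lambda)$ correspond to $Q(\cdot,t)$. By its holomorphic dependence on $Q$, it is $C^1$ in $t$, and $\eta_t=O(|\lambda|^{-1})$ in $H^2$. Write $\eta^{-1}M\eta=i\partial_t-F+c$. By Lemma \ref{direct}(i), $V=-\eta F\eta^{-1}+O(|\lambda|^{-1})$. Hence $c=O(|\lambda|^{-1})$ in $H^2$.

The operators $i\partial_x-zJ+b$ and $i\partial_t-F+c$ commute. For $\lambda\in\Omega'$, the $\m$-component of this identity says that $X=\pi_\m c$ solves the equation in Lemma \ref{direct}(iii). So $c\in\g_0$ on $\Omega'$.

Let $\Psi$ solve $L\Psi=M\Psi=0$, $\Psi(0,0,\lambda)=1$. It is entire in $\lambda$. The invertible function
\[
\xi=\Psi(x,t,\lambda)\,\eta(0,0,\lambda)\,e^{i\theta}
\]
satisfies the differential equation in \eqref{dbarxt}. Define $g$ by $\xi=\eta\,e^{-i\theta}ge^{i\theta}$. Then
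\[
ig_x=-e^{i\theta}be^{-i\theta}g,\qquad ig_t=-e^{i\theta}ce^{-i\theta}g,\qquad g(0,0,\lambda)=1 .
\]
On $\Omega'$ the functions $b$, $c$, $g$ commute with $J$ and $F$, so the exponentials cancel. On $\mathcal T$ the exponentials are bounded by \eqref{bdd}. In both cases Gronwall's inequality gives $e^{-i\theta}ge^{i\theta}=1+O(|\lambda|^{-1})$. Thus $\xi(\infty)=1$.

If $\tilde\xi$ is another solution, $\tilde\xi\xi^{-1}$ is entire and equals $1$. On $\Omega'$ we have $\xi J\xi^{-1}=\eta J\eta^{-1}$, which gives the formula for $U$. To compare two solutions with the same initial value, use one ball and one $R$ for both.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Construct $\eta$, $b$, $A$ from $Q^0$ by Lemma \ref{direct}. Put
\begin{equation}\label{sol}
A^t(x)=e^{-iFt}A(x,\cdot)e^{iFt},\qquad Q(x,t)=\mathcal Q\big(A^t(x)\big).
\end{equation}
Since $F^\#=F$, we have $(A^t)^\#=-A^t$. By \eqref{bdd} and Lemma \ref{inverse}, $Q$ is defined for all $x$ and $t$ and satisfies the Hermitian reduction. Let $\xi(x,t,\lambda)$ be the corresponding solution of \eqref{dbar}. At $t=0$ it equals $\eta$, so $Q(\cdot,0)=Q^0$.

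\emph{Regularity and decay.} Each $t$-derivative of $A^t$ costs a factor $\langle\lambda\rangle^p$. Two such derivatives are allowed by Lemma \ref{direct}(iv), so
\[
t\mapsto A^t\quad\text{is of class $C^1$ with values in}\quad H^{m,a}(\R;\mathcal B_{p+3}).
\]
For $t$ in a compact interval, the set of all $A^t(x)$ together with $0$ is a compact subset of $\mathcal O$. Each derivative of $\mathcal Q$ is bounded near this set. In particular $|Q|\le C\|A^t(x)\|$.

For $1\le j\le m$, the derivative $\partial_x^jQ$ is a sum of terms
\[
\mathcal Q^{(l)}(A^t)\big(\partial_x^{j_1}A^t,\dots,\partial_x^{j_l}A^t\big),\qquad j_1+\dots+j_l=j,\quad j_i\ge1 .
\]
Estimate one factor of highest order in weighted $L^2$, and the others in $L^\infty$. This gives $Q(\cdot,t)\in H^{m,a}$. The same estimates for differences show that composition with $\mathcal Q$ is a $C^1$ map into $H^{m,a}$ near each $A^t$. Hence $Q\in C^1(\R;H^{m,a})$, and $Q$ depends continuously on $Q^0$.

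\emph{The Lax pair.} Let $\Phi(x,\lambda)$ be the fundamental solution of the Lax operator of $Q^0$ with $\Phi(0,\lambda)=1$. It is entire in $\lambda$. Put
\[
\Psi=\xi\,e^{-iFt}\eta^{-1}\Phi .
\]
From $\db\xi=\xi A^t$ and $\db\eta=\eta A$ we get $\db\Psi=0$. Therefore
\begin{align*}
\tilde U&:=-i\Psi_x\Psi^{-1}=-i\xi_x\xi^{-1}+\xi(b^t-zJ)\xi^{-1},\qquad b^t=e^{-iFt}be^{iFt},\\
\tilde V&:=-i\Psi_t\Psi^{-1}=-i\xi_t\xi^{-1}-\xi F\xi^{-1}
\end{align*}
are entire in $\lambda$, and they satisfy $i\tilde U_t=i\tilde V_x+[\tilde U,\tilde V]$. We have $b^t=b$ on $\Omega'$, and \eqref{bdd} applies on $\mathcal T$. So $b^t=h^{(n)}+O(|\lambda|^{-N})$ in all directions. By \eqref{exp} and Liouville's theorem,
\[
\tilde U=-(z\xi J\xi^{-1})_+=U_{Q(x,t)},\qquad \tilde V=-(\xi F\xi^{-1})_+ .
\]

It remains to identify $\tilde V$ with $V$. For large $\lambda$, factor $\xi=e^{q'}e^{h'}$ with small $q'\in\m$ and $h'\in\g_0$. By \eqref{exp}, $q'$ has an expansion to order $\lambda^{-p}$ which may be differentiated in $x$. Let $L$ be the operator of $Q(\cdot,t)$. Then
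\[
e^{-q'}Le^{q'}=e^{h'}(i\partial_x-zJ+b^t)e^{-h'},
\]
and the $\m$-component of the right side is $O(|\lambda|^{-N})$. Hence the first $p$ coefficients of $q'$ satisfy the recursion of Lemma \ref{formal}(b), and they equal $q_1,\dots,q_p$. Since $\xi F\xi^{-1}=e^{q'}Fe^{-q'}$, we get $\tilde V=V$. So $Q$ solves \eqref{nlee}.

Uniqueness is contained in Theorem \ref{lin}. It shows that the solutions obtained for different $m$, $a$ and $R$ coincide. The statements on $H^\infty$ and $\Sch$ follow. \qed

\section{Other dispersion laws and other reductions}

We now prove Theorem \ref{sharp}. The implication (ii)$\Rightarrow$(i) is Theorem \ref{main}. The converse follows from the last two assertions of the theorem, which we prove in turn.

\subsection{Dispersion laws which are not polynomials in $\lambda^k$}

Let $f_j\lambda^j$ be the highest term of $f$ with $k\nmid j$. Then
\[
\im f(|\lambda|e^{\pm i\pi/k})=\pm f_j\sin(\pi j/k)|\lambda|^j+O(|\lambda|^{j-1}).
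\]
So on one of these two rays, call it $\Lambda$, we have $\im f\ge c|\lambda|$ for large $\lambda$, with $c>0$.

On $\Lambda$ the number $z$ is real. For $Q\in\Sch$ let $\phi_\pm\sim e^{-izJx}$, $x\to\pm\infty$, be the Jost solutions, and let $T=\phi_+^{-1}\phi_-$. Since $q^{(0)}\to0$ as $|x|\to\infty$, $T$ is also the scattering matrix of \eqref{trunc} with $n=0$. Hence
\begin{equation}\label{Tb}
|T(\lambda)|\le C\exp\|\rho\|_{L^1}\le C',\qquad\lambda\in\Lambda,\ |\lambda|\ge1,
\end{equation}
uniformly on bounded subsets of $\Sch$. Along a Schwartz solution $M\phi_\pm=-\phi_\pm F$, so $T(t)=e^{-iFt}T(0)e^{iFt}$.

Choose a root with $\alpha(J)>0$, and a matrix position where $E_\alpha$ has a nonzero entry. Let $T_\alpha$ be the entry of $T$ in this position. If a solution exists on $[0,t_0]$, then \eqref{Tb} at time $t_0$ gives
\begin{equation}\label{decay}
|T_\alpha(\lambda)|_{t=0}\le Ce^{-t_0\alpha(J)\im f(\lambda)}\le C'e^{-c'|\lambda|},\qquad \lambda\in\Lambda,\ |\lambda|\ge1 .
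\end{equation}

Let $u\in\Sch$ be defined by $\hat u(y):=\int e^{iyx}u\,dx=\exp(-\log^2(2+y^2))$. Take the data
\[
Q_1=\varepsilon\big(uE_\alpha-\bar u\,\sigma E_{-\alpha}\big),\qquad Q_2=\dots=Q_k=0 .
\]
They satisfy \eqref{red} for real $\varepsilon$. The function $T_\alpha(\lambda;\varepsilon)$ is holomorphic and uniformly bounded for $|\varepsilon|<2$. By the Born expansion, its derivative at $\varepsilon=0$ is a nonzero constant times $\lambda^{k-1}\hat u(\alpha(J)z)$.

For an integer $l\ge1$ consider the compact set
\[
\mathcal E_l=\{\varepsilon\in[0,1]:\ |T_\alpha(\lambda;\varepsilon)|\le le^{-|\lambda|/l}\ \text{for all}\ \lambda\in\Lambda,\ |\lambda|\ge1\}.
\]
Suppose it has positive measure. Then its harmonic measure in $\{|\varepsilon|<2\}\setminus\mathcal E_l$ has a positive lower bound on the circle $|\varepsilon|=3/2$. By the two-constants theorem \cite[\S4.3]{Ra}, $T_\alpha$ decays exponentially in $|\lambda|$, uniformly on this circle. By Cauchy's inequality so does $\partial_\varepsilon T_\alpha(\lambda;0)$. This contradicts the choice of $u$.

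So every $\mathcal E_l$ is a null set. By \eqref{decay}, for almost every $\varepsilon\in[0,1]$ there is no solution on any interval $[0,t_0]$.

\subsection{Blow-up for $\sigma\ne{\rm id}$}

The space $\m+[\m,\m]$ is a nonzero ideal, so $\m$ generates $\g$. Hence some root has $\alpha(J)=2\gamma>0$ and $\sigma E_{\pm\alpha}=-E_{\pm\alpha}$. We work in the corresponding subalgebra $sl(2)$, on which $\sigma=\Ad\sigma_3$ with $\sigma_3={\rm diag}(1,-1)$. We have $J=\gamma\sigma_3+J'$, where $J'$ commutes with this subalgebra and may be dropped.

Write $f(\lambda)=f_0(z)$. Since $\deg f_0\ge2$, we can choose real $y_1,y_2$ for which the numbers $c_j=-\im f_0(y_j+i)$ satisfy $c_1<c_2$. Since $k\ge2$, there are $\lambda_1,\lambda_2$, \emph{both in the upper half-plane}, with $\lambda_1^k=y_1+i$ and $\lambda_2^k=y_2-i$. Put
\[
\vartheta(\lambda)=\gamma(zx+f(\lambda)t),\qquad \beta_1=e^{2i\vartheta(\lambda_1)},\qquad\beta_2=-e^{2i\vartheta(\lambda_2)},\qquad v_j=(1,\beta_j)^T .
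\]
Then $|\beta_1|=e^{-2\gamma(x-c_1t)}$ and $|\beta_2|=e^{2\gamma(x-c_2t)}$. We use the dressing factor \cite{ZS}
\[
\xi=1-\sum_{j,l=1}^2\frac{v_j(\Gamma^{-1})_{jl}\,v_l^\dagger\sigma_3}{\lambda-\bar\lambda_l},\qquad
\Gamma_{jl}=\frac{v_j^\dagger\sigma_3v_l}{\lambda_l-\bar\lambda_j}.
\]
Where $\Gamma$ is invertible,
\[
\xi\sigma_3\xi^\#=\sigma_3,\qquad \xi(\lambda_j)v_j=0,\qquad \det\xi=\prod_j\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}.
\]
The kernel of $\chi=\xi e^{-i\vartheta\sigma_3}$ at $\lambda_j$ does not depend on $x$ or $t$. So $\chi_x\chi^{-1}$ and $\chi_t\chi^{-1}$ have no pole at $\lambda_j$, and by symmetry none at $\bar\lambda_j$. They are therefore polynomials. Applying Lemma \ref{formal} to the series $\xi/\sqrt{\det\xi}$, we obtain a solution $Q$ of \eqref{nlee} and \eqref{red} wherever
\[
\tau:=\det(i\Gamma)=\frac{(1-|\beta_1|^2)(1-|\beta_2|^2)}{4\im\lambda_1\im\lambda_2}-\frac{|1-\bar\beta_1\beta_2|^2}{|\lambda_2-\bar\lambda_1|^2}\ne0 .
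\]

For $t\ge0$ and $x\notin[c_1t,c_2t]$ the first term is negative, so $\tau<0$. Also $\tau(0,0)<0$, because there $\bar\beta_1\beta_2=-1$. On the line $x=(c_1+c_2)t/2$ both $\beta_j$ tend to $0$ as $t\to\infty$. Along this line $\tau$ tends to
\[
\tau_\infty=\frac{|\lambda_1-\lambda_2|^2}{4\im\lambda_1\im\lambda_2\,|\lambda_2-\bar\lambda_1|^2}>0 .
\]
Thus there is a first time $t_*\in(0,\infty)$ at which $\tau$ has a zero $x_*$.

The factor $\xi$ depends only on the lines $\C v_1$ and $\C v_2$. As $x\to\pm\infty$ these lines converge exponentially, with all derivatives, to the two different coordinate axes. For these axes $\Gamma$ is invertible and $\xi$ is diagonal. Hence $Q\in C^1([0,t_*);\Sch)$.

The matrix $B=(v_1,v_2)$ is invertible at $(x_*,t_*)$. Otherwise $\beta_1=\beta_2$ and $0=\tau=(1-|\beta_1|^2)^2\tau_\infty$, which would give $c_1t_*=x_*=c_2t_*$. So the coefficient $\xi_1=-B\Gamma^{-1}B^\dagger\sigma_3$ of $\lambda^{-1}$ in $\xi$ tends to infinity at $x_*$ as $t\uparrow t_*$.

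Suppose $\|Q(\cdot,t)\|_\infty$ stayed bounded along a sequence $t\uparrow t_*$. Integrate $L\chi=0$ from $x=c_2t_*+1$ to $x_*$. This bounds $\xi(x_*,t,\lambda)$ on a large circle in $\lambda$, and hence bounds $\xi_1$, a contradiction. So $\|Q(\cdot,t)\|_\infty\to\infty$. By Theorem \ref{lin}, no other Schwartz solution has the same initial value. Theorem \ref{sharp} is proved. \qed

\section{The generalized Fourier transform}

\subsection{Fundamental analytic solutions and `squared solutions'}

Let $Q\in\Sch$ be arbitrary, with no reduction. For large $R$, consider the $2k$ closed sectors into which the rays $z\in\R$ divide $\{|\lambda|\ge R\}$. In each of them there is a $\mathcal G$-valued solution $\chi=\xi e^{-izJx}$ of $L\chi=0$, continuous in $\lambda$ and holomorphic inside, with
\begin{equation}\label{fas}
|\xi^{\pm1}-1|+|\xi_x|\le C|\lambda|^{-1}\qquad\text{uniformly in }x .
\end{equation}

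To see this, solve \eqref{fix} with $n=0$ for $y\in W^{1,1}$. The kernels of $K$ are bounded by $1$ on the closed sector, so $K:W^{1,1}\to W^{1,\infty}$ is uniformly bounded. Also $\|\rho\|_{W^{1,1}}\le C/|\lambda|$. The iteration therefore converges uniformly. Each iterate is continuous in $\lambda$ as an element of $L^1$, by dominated convergence. After conjugation by $e^w$ there remains a potential $\tilde h\in\g_0$ which is $O(|\lambda|^{-1})$ in $W^{1,1}$. Take $\xi=e^{q^{(0)}}e^wD$, where $iD_x+\tilde hD=0$ and $D(-\infty)=1$.

We write $\chi^\pm$ for $\chi$ in the sectors where $\pm\im z\ge0$. For $X\in\g$ define
\[
e_X^\pm(x,\lambda)=\chi^\pm X(\chi^\pm)^{-1},\qquad
\e^\pm_X(x,\lambda;\mu)=\Big[e^\pm_X(x,\lambda),\ \frac{U(x,\lambda)-U(x,\mu)}{\lambda-\mu}\Big].
\]
We abbreviate the index $E_\alpha$ to $\alpha$. As a polynomial in $\mu$, the `squared solution' $\e_X$ is the tangent vector \eqref{tangent} with $Y_j=\lambda^{j-1}e_X$. For $k=1$ it equals $[J,e_X]$.

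\subsection{The completeness relation}

Let $v$ be of the form \eqref{tangent} with $Y_j\in\Sch$. Every variation $\delta Q\in\Sch$ gives such a $v=\delta U$. Let $\Sigma_R=\{z\in\R,\ |\lambda|\ge R\}$, oriented in the direction of increasing $z$. For $\alpha(J)>0$ and $\lambda\in\Sigma_R$, the Fourier coefficients of $v$ are
\[
c^\pm_\alpha(\lambda)=\int_\R\langle v(x,\lambda),e^\pm_{\mp\alpha}(x,\lambda)\rangle\,dx .
\]
In the sectors where $\pm\im z\ge0$ we also use the convergent integrals
\begin{equation}\label{W}
W(x,\lambda)=i\int_{-\infty}^x(1-\pi_\pm)(\chi^{-1}v\chi)\,dx'-i\int_x^\infty\pi_\pm(\chi^{-1}v\chi)\,dx' .
\end{equation}
The components of $W(0,\lambda)$ are pairings of $v$ with the $e_X$ over half-lines.

\begin{theorem}\label{compl}
For every $Q\in\Sch$ and every such $v$,
\begin{equation}\label{expansion}
v(x,\mu)=\frac1{2\pi}\int_{\Sigma_R}\sum_{\alpha(J)>0}\big(c^+_\alpha\e^+_\alpha-c^-_\alpha\e^-_{-\alpha}\big)\,d\lambda
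+\frac1{2\pi i}\oint_{|\lambda|=R}\e_{W(0,\lambda)}\,d\lambda .
\end{equation}
The first integral is the limit of the integrals over $|\lambda|\le R'$ as $R'\to\infty$. The circle is oriented counterclockwise.
\end{theorem}

\begin{proof}
Put $Z=\mathcal Rv:=\chi W\chi^{-1}$. By \eqref{W},
\begin{equation}\label{Z}
-iZ_x+[Z,U]=v .
\end{equation}
Split $v$ as
\[
v=(-iY_x+[Y,U])+v',\qquad v'=iY_x-[Y,U]_-=O(|\lambda|^{-1})\ \text{in }\Sch .
\]
Since $\chi^{-1}(-iY_x+[Y,U])\chi=-i(\chi^{-1}Y\chi)_x$, and the boundary terms at infinity vanish, we have $Z=Y+\mathcal Rv'$.

The operator $\mathcal R$ is $\Ad\xi^{-1}$, followed by convolution with a uniformly bounded kernel, followed by $\Ad\xi$. By \eqref{fas} it is uniformly bounded from $W^{1,1}$ to $W^{1,\infty}$. Thus $Z$ and $Z_x$ are $O(|\lambda|^{-1})$. For fixed $x$ and $\mu$, equation \eqref{Z} gives
\[
\mathcal F(\lambda):=\Big[Z(x,\lambda),\frac{U(x,\lambda)-U(x,\mu)}{\lambda-\mu}\Big]=\frac{v(x,\lambda)}{\lambda-\mu}+O(|\lambda|^{-2}).
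\]
So the integral of $\mathcal F$ over $|\lambda|=R'$ tends to $2\pi i\,v(x,\mu)$. Applying Cauchy's theorem in each sector and adding, we get
\[
2\pi i\,v(x,\mu)=\oint_{|\lambda|=R}\mathcal F\,d\lambda-\int_{\Sigma_R}(\mathcal F^+-\mathcal F^-)\,d\lambda .
\]

The propagator $\chi(x,\lambda)\chi(x',\lambda)^{-1}$ is entire in $\lambda$ and is the same for all fundamental solutions. On $\Sigma_R$ we may write
\[
W=i\int_{-\infty}^x\chi^{-1}v\chi\,dx'-i\int_\R\pi_\pm(\chi^{-1}v\chi)\,dx' .
\]
The first term contributes equally to $Z^+$ and $Z^-$. Hence
\[
Z^+-Z^-=-i\sum_{\alpha(J)>0}\big(c^+_\alpha e^+_\alpha-c^-_\alpha e^-_{-\alpha}\big).
\]
Finally,
\[
Z-e_{W(0,\lambda)}=i\chi\Big(\int_0^x\chi^{-1}v\chi\,dx'\Big)\chi^{-1}
\]
is entire and contributes nothing to the integral over the circle. This proves \eqref{expansion}.
\end{proof}

The circle term carries all eigenvalues and spectral singularities, whatever their number and multiplicity. Suppose there are none, in the sense that $\xi^{\pm1}$ continue to the full closed sectors, holomorphic inside, continuous, and bounded in $(x,\lambda)$. Then the proof applies for every $R>0$, and the circle term vanishes as $R\to0$. For $k=1$ and $s=1$ what remains is, up to normalization, the expansion of $\ad_J^{-1}\delta Q$ in \cite[Section 6.2]{G}.

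\section{Conclusions}

For Lax operators of any degree, over any simple Lie algebra, formula \eqref{sol} solves the Cauchy problem for all times. It requires the Hermitian reduction and a dispersion law which is a polynomial in $\lambda^k$, but no condition on the size or the spectrum of the data. It applies in particular to the quadratic KS model, to its higher flows, and to their reductions \eqref{mikh}. For $k\ge2$ and $F=f(\lambda)J$ with $\deg f>k$, both hypotheses are necessary within the class \eqref{red}. The expansion over squared solutions holds for every Schwartz potential.

We have not determined the least regularity that the data must have, and we have not obtained bounds uniform in time.

\end{document}
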